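\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\act}{\mathcal{A}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A singularity theorem for Brinkmann spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study spacetimes with a complete parallel null vector field, known as {\em Brinkmann spacetimes}. We prove that a Ricci-flat Brinkmann spacetime of dimension at most five which is strongly causal, or only feebly distinguishing, either is covered by a plane wave or is timelike and null geodesically incomplete, both to the future and to the past. Neither a global splitting nor completeness of the wave fronts is assumed. The main step is valid in every dimension: under strong causality and the null energy condition, future null completeness forces the wave fronts to be complete. We also show that every globally hyperbolic, Ricci-flat, $4$-dimensional Brinkmann spacetime is covered by a plane wave, with no assumption of geodesic completeness.
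\end{abstract}

\section{Introduction}

A theorem of M.T. Anderson \cite{An} says that {\em a chronological, stationary, Ricci-flat spacetime of dimension four is flat whenever it is geodesically complete}. One can read it as a singularity theorem, in which symmetry does the work usually done by a trapped surface. In singularity theorems, however, the causal character of the incomplete geodesic matters: timelike and null geodesics are histories of particles, and spacelike ones are not. This distinction is at the center of the null counterpart of Anderson's problem, which we consider here.

As in \cite[Section 2]{CFH}, a {\em Brinkmann spacetime} is a connected time-oriented Lorentzian manifold $(M^{n+2},g)$, $n\ge1$, with a complete parallel null vector field $X$. The distribution $X^\perp$ is tangent to a totally geodesic foliation. The (local) quotients of its leaves by the flow of $X$ are Riemannian $n$-manifolds, the {\em wave fronts}. The basic examples are the {\em pp-waves}
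\begin{equation}\label{pp}
g=-2\,du\,dv+2H(u,x)\,du^2+|dx|^2,\qquad X=\partial_v .
\end{equation}
If $I\subset\R$ is an open interval and $H(u,\cdot)$ is a quadratic form for each $u\in I$, we call $I\times\R\times\R^n$ with the metric \eqref{pp} a {\em plane wave over $I$}.

Costa e Silva and Flores \cite{CF} conjectured that, under a suitable completeness hypothesis, quotients of plane waves are the only strongly causal Ricci-flat Brinkmann spacetimes of dimension four. With Herrera \cite[Theorem 1.2]{CFH}, they proved this for geodesically complete spacetimes having a Killing field $Y$ with $g(X,Y)=1$. Recently H. Cairo \cite{Ca2} showed that a distinguishing Ricci-flat pp-wave on $\R^4$ is a plane wave. She deduced the conjecture for spacetimes which are geodesically complete and {\em transversally complete}, that is, which have a complete field $Y$ with $g(X,Y)=1$ and $[X,Y]=0$.

In both theorems geodesic completeness is used to make the wave fronts complete, and this is a condition on {\em spacelike} geodesics. Even if the field $Y$ were dispensed with, these results would therefore allow vacuum waves whose singularities are never reached by a freely falling observer or by a light ray. Our main result excludes such waves. Recall that a spacetime is {\em feebly distinguishing} if no two distinct causally related points have both the same chronological future and the same chronological past. Future distinguishing, past distinguishing and strongly causal spacetimes all have this property.

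\begin{theorem}\label{main}
Let $(M,g)$ be a feebly distinguishing, Ricci-flat Brinkmann spacetime. Assume that $\dim M\le5$ or, more generally, that the wave fronts are flat. If $(M,g)$ is future null or future timelike geodesically complete, then its universal covering is isometric to a plane wave over an interval $(u_0,\infty)$, $u_0\ge-\infty$.
\end{theorem}

Together with its time dual, this proves the conjecture for each of the usual notions of geodesic completeness taken separately.

\begin{corollary}\label{cor}
Let $(M,g)$ be a feebly distinguishing, Ricci-flat Brinkmann spacetime of dimension at most five. If it is not covered by a plane wave, then it is timelike and null incomplete in both time directions, and also spacelike incomplete.
\end{corollary}

Most of the work goes into recovering the completeness of the fronts. This part needs no restriction on the dimension, and uses only the {\em null energy condition}, $\Ric(\xi,\xi)\ge0$ for all null $\xi$.

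\begin{theorem}\label{fronts}
Let $(M,g)$ be a strongly causal Brinkmann spacetime obeying the null energy condition. If it is future null geodesically complete, then every geodesic orthogonal to $X$ is complete. Consequently timelike, null and spacelike geodesic completeness are equivalent for such spacetimes.
\end{theorem}

In dimension four, a stronger causal hypothesis makes geodesic completeness unnecessary.

\begin{theorem}\label{gh}
The universal covering of a globally hyperbolic, Ricci-flat, $4$-dimensional Brinkmann spacetime is isometric to a plane wave over some interval.
\end{theorem}

Theorems \ref{main} and \ref{fronts} fail for spacetimes that are only causal, and the bound on the dimension in Corollary \ref{cor} is optimal. Theorem \ref{gh} fails in dimensions six and higher, even with flat fronts; we do not know whether it holds in dimension five. The examples are given in Remark \ref{examples}.

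Let us indicate the related work and the ideas we borrow. Ehlers and Kundt \cite{EK} asked whether completeness alone forces a Ricci-flat pp-wave to be a plane wave. This is so for polynomial profiles \cite{FS} and for compact pp-waves \cite{LS}, but not in general \cite{Ca1}. The description of causality through a least action function comes from Minguzzi \cite{Mi}, who works with globally split spacetimes and also relates the null energy condition to Laplacian bounds for the action. Our main tool is the heat flow on the possibly incomplete fronts. We compare these flows on different fronts by a maximum principle version of the coupling of Brownian motions by parallel transport, which was used for Perelman's $\mathcal L$-functional in \cite{KP}. The last step of Proposition \ref{local} combines Cairo's test curves \cite{Ca2} with the Liouville theorem used in \cite{CFH}.

Section \ref{prel} introduces the action and the regions where it is finite. Section \ref{heat} contains the heat flow argument and the proof of Theorem \ref{fronts}. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{gh} in Section \ref{secgh}.

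\section{Preliminaries on Brinkmann spacetimes}\label{prel}

All our hypotheses pass to coverings. (For feeble distinction, note that it implies causality and that a covering maps chronological futures and pasts onto those of the image point.) So {\em we assume that $M$ is simply connected}. We take $X$ future-directed, write $g(X,\cdot)=-du$, and denote the flow of $X$ by $\theta_\lambda$. A {\em leaf} is a connected component of a level set of $u$.

The curvature tensor vanishes when one of its arguments is $X$. Hence the curvature and Ricci tensors of the fronts are the restrictions of those of $M$ to $X^\perp$. In particular, the fronts are flat if $\Ric=0$ and $n\le3$. Any vector outside $X^\perp$ becomes null upon adding a multiple of $X$, so the null energy condition gives $\Ric\ge0$ on all vectors.

By a {\em path} we mean a piecewise smooth curve $\gamma:[s,t]\to M$ with $u(\gamma(r))=r$. For $u(x)<u(y)$ put
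\[
\act(\gamma)=\frac12\int_s^t g(\dot\gamma,\dot\gamma)\,dr,\qquad
S(x,y)=\inf\{\act(\gamma):\gamma\text{ is a path from $x$ to $y$}\}.
\]
To {\em slide} a curve is to replace it by $\theta_{\lambda(r)}\gamma(r)$. This adds $\ddot\lambda X$ to the acceleration and, for a path, $-2\dot\lambda$ to $g(\dot\gamma,\dot\gamma)$. Thus a geodesic path can be slid to one of any causal character. It follows that future null and future timelike completeness both mean that all geodesic paths extend to $r=+\infty$, and that spacelike completeness implies null completeness. Moreover, any path can be slid, with its ends fixed, so that $g(\dot\gamma,\dot\gamma)$ is constant. Therefore
\begin{equation}\label{S}
S(\theta_\lambda x,\theta_\mu y)=S(x,y)+\lambda-\mu,\qquad S(x,y)<0\iff x\ll y .
\end{equation}
So $S$ is upper semicontinuous. It also satisfies $S(x,z)\le S(x,y)+S(y,z)$ when neither term on the right is $+\infty$.

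Let $E_1,\dots,E_n\in X^\perp$ be parallel orthonormal fields along a path $\gamma$, and let $\varphi$ be piecewise smooth. For small $\xi\in\R^n$ the curve $\gamma_\xi(r)=\exp_{\gamma(r)}(\varphi(r)\xi^iE_i(r))$ is again a path. Since the transverse curves are geodesics, the second variation formula reads, whether or not $\gamma$ is a geodesic,
\begin{equation}\label{second}
\partial_i\partial_j\big|_{\xi=0}\act(\gamma_\xi)=\int_s^t\big(\dot\varphi^2\delta_{ij}-\varphi^2g(R(E_i,\dot\gamma)\dot\gamma,E_j)\big)dr .
\end{equation}
Its trace is $\int(n\dot\varphi^2-\varphi^2\Ric(\dot\gamma,\dot\gamma))\,dr$.

\begin{definition}
Let $c:[\alpha_0,\beta_0]\to M$ be a null geodesic path, and let $\Lambda_t$ be the leaf through $c(t)$. If $S(c(\alpha_0),c(\beta_0))>-\infty$, the open set $\Sigma=\bigcup_{\alpha_0<t<\beta_0}\Lambda_t$ is called a {\em slab}.
\end{definition}

\begin{lemma}\label{slabs}
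If $M$ is feebly distinguishing, the union of the slabs is dense. If $M$ is strongly causal, the slabs cover $M$.
\end{lemma}
\begin{proof}
Given $x$, normalize $u(x)=0$ and take a null geodesic path $c$ through $x$. Fix $\lambda>0$ with $\theta_\lambda x\ne x$.

If $x$ is not in the closure of the union of the slabs, then $S(x,c(\epsilon))=S(c(-\epsilon),x)=-\infty$ for small $\epsilon>0$. Any $y\gg x$ satisfies $y\gg c(\epsilon)$ for small $\epsilon$, so $S(x,y)=-\infty$. By \eqref{S}, $I^+(x)$ is invariant under the flow, and so is $I^-(x)$ by the same argument. Thus $I^\pm(\theta_\lambda x)=I^\pm(x)$, and $M$ is not feebly distinguishing.

If $x$ lies in no slab, then $S(c(-\epsilon),c(\epsilon))=-\infty$. Hence $c(-\epsilon)\le\theta_\lambda c(-\epsilon)\ll c(\epsilon)$ for small $\epsilon$, and strong causality fails at $x$.
\end{proof}

The only null direction in $\ker du$ is that of $X$. This has the following consequence.
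\begin{itemize}
\item[$(*)$] Let $x_k\to x$, and let $\zeta_k$ be future null vectors at $x_k$ in the domain of $\exp$. If $du(\zeta_k)$ is bounded and $\zeta_k$ is not, then along a subsequence every point $\theta_\lambda x$, $\lambda>0$, is a limit of points of the segments $\exp([0,1]\zeta_k)$.
\end{itemize}

\begin{lemma}\label{hopf}
Let $M$ be future null complete or globally hyperbolic, and let $\Sigma$ be a slab.
\begin{itemize}
\item[i)] On pairs $x,y\in\Sigma$ with $u(x)<u(y)$, the function $S$ is finite and continuous. It is attained by a geodesic path in $\Sigma$, which is null if $S(x,y)=0$.
\item[ii)] For $p,q\in\Sigma$, the set $I^+(p)\cap I^-(q)$ is relatively compact in $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
An endpoint of a path can be moved anywhere in its plaque of a foliation chart, by changing the path inside the chart. Since leaves are connected, for $s<t$ every point of $\Lambda_s$ is joined by a path to every point of $\Lambda_t$. So $S<\infty$ on our pairs, and the triangle inequality with $c(\alpha_0),c(\beta_0)$ gives $S>-\infty$. A path from $\Lambda_s$ to $\Lambda_t$ can be closed to a loop using $c$ and curves in these two leaves. For $s<r<t$, this contractible loop has even intersection number with the closed hypersurface $\Lambda_r$, so the path meets $\Lambda_r$. Thus paths with ends in $\Sigma$ stay in $\Sigma$. Taking $p'\ll p$ and $q\ll q'$ in $\Sigma$, we see that the closure of $I^+(p)\cap I^-(q)$ lies in $\Sigma$ too.

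For $x\ll y$, sliding and the Cauchy--Schwarz inequality give $S(x,y)=-\tau(x,y)^2/2(u(y)-u(x))$, where $\tau$ is the Lorentzian distance. In the globally hyperbolic case the lemma now follows from \eqref{S}, the continuity of $\tau$ and the existence of maximizing geodesics \cite[Ch.~14]{ON}.

Assume then future null completeness. If $x,q\in\Sigma$, the ray $\{\theta_\lambda x\}_{\lambda>0}$ is not contained in $\overline{I^-(q)}$. Otherwise any $x'\ll x$ in $\Sigma$ would satisfy $\theta_\lambda x'\ll q$ for all $\lambda>0$, that is, $S(x',q)=-\infty$. By $(*)$ we obtain:
\begin{itemize}
\item[$(**)$] if $x_k\to x\in\Sigma$, $q\in\Sigma$, and $\zeta_k$ are future null vectors at $x_k$ with $\exp\zeta_k\ll q$, then $\zeta_k$ is bounded.
\end{itemize}

Suppose $S(x,y)=0$, as we may arrange by \eqref{S}. Then $x\in\partial I^-(y)$, so $x$ is the initial point of a future null geodesic in $\partial I^-(y)$ which ends at $y$ or is future inextendible \cite[Theorem 8.1.6]{Wa}. We have just seen that it is not tangent to $X$. It is thus a geodesic path in $\{u\le u(y)\}$, and by completeness it ends at $y$. Hence $S$ is attained.

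Let $(x_k,y_k)\to(x,y)$ and $\lambda_k=S(x_k,y_k)$. This sequence is bounded above by semicontinuity, and eventually bounded below by $S(x',y')$, where $x'\ll x$ and $y\ll y'$ in $\Sigma$. Write $\theta_{\lambda_k}y_k=\exp_{x_k}\zeta_k$ with $\zeta_k$ null. If $\lambda$ is a limit point of $\lambda_k$, then $(**)$ and completeness give a null geodesic from $x$ to $\theta_\lambda y$. So $S(x,y)\le\lambda$, and $S$ is continuous.

Finally, if $p\ll y\ll q$, then $\lambda=S(p,y)$ lies in $(S(p,q),0)$, and $\theta_\lambda y=\exp_p\zeta\ll q$ with $\zeta$ null. Now (ii) follows from $(**)$ and completeness.
\end{proof}

We fix some notation for a slab as in Lemma \ref{hopf}. By \eqref{S} and the continuity of $S$, the flow acts freely and properly on $\Sigma$. So the fronts $Q_t=\Lambda_t/\R$ are connected Riemannian manifolds; $d$ and $\Delta$ will denote their distances and Laplacians. Choose $\alpha_0<\alpha<\beta<\beta_0$, and put $p=c(\alpha)$, $q=c(\beta)$ and $N=\bigcup_{\alpha<t<\beta}Q_t\subset\Sigma/\R$. Define the nonnegative functions
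\begin{gather*}
D_{x,y}(z)=S(x,z)+S(z,y)-S(x,y),\qquad b=D_{p,q},\\
b_2(x,y)=S(p,x)+S(x,y)+S(y,q)-S(p,q).
\end{gather*}
They depend only on the orbits of $x,y,z$, and we use the same letter for a point and its orbit. Note that $b_2(x,y)\ge\max\{b(x),b(y)\}$. Lifting each orbit to the point where $S(p,\cdot)=-1$ and using Lemma \ref{hopf}(ii), we find that
\begin{equation}\label{proper}
\{b\le\lambda,\ u\in J\}\subset N\text{ is compact for all }\lambda\in\R\text{ and compact }J\subset(\alpha,\beta).
\end{equation}
Under the null energy condition we also have
\begin{equation}\label{lap}
\Delta D_{x,y}\le\frac{n}{t-u(x)}+\frac{n}{u(y)-t}\qquad\text{on }Q_t,\quad u(x)<t<u(y).
\end{equation}
This holds in the {\em barrier sense}: at each point $z$, the function is touched from above by a smooth function satisfying the inequality at $z$. Indeed, apply \eqref{second} to the union of minimizers from $x$ to $z$ and from $z$ to $y$, with $\varphi$ piecewise linear, equal to $1$ at $t$ and to $0$ at the ends. The map $\xi\mapsto\gamma_\xi(t)$ gives normal coordinates on $Q_t$, and $\act(\gamma_\xi)-S(x,y)$ is the required barrier.

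\section{From null completeness to complete wave fronts}\label{heat}

In this section $M$ obeys the null energy condition, and $\Sigma$ is a slab as in Lemma \ref{hopf}. Let $P_a$, $a\ge0$, be the minimal heat semigroup of a front $Q$; on functions defined on $N$ it acts front by front. We use the following facts, which hold on every connected Riemannian manifold, complete or not \cite[Chs.~7 and 12]{Gr}. The heat kernel is smooth and positive, and $P_a1\le1$. For $f\in C_c^\infty(Q)$, the function $P_af$ is smooth on $[0,\infty)\times Q$, satisfies $\partial_aP_af=\Delta P_af=P_a\Delta f$, and obeys the Davies--Gaffney inequality
\begin{equation}\label{DG}
\int_K(P_af)^2\le e^{-d(K,\,\supp f)^2/2a}\int_Qf^2\qquad(K\subset Q\text{ compact}).
\end{equation}

For a compact interval $J\subset(\alpha,\beta)$ put $B=n/(\min J-\alpha)+n/(\beta-\max J)$, so that $\Delta b\le B$ on $Q_t$ for $t\in J$. The function $b$ replaces completeness in the maximum principle.

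\begin{lemma}\label{mp}
Let $Q\subset N$ be a front.
\begin{itemize}
\item[i)] If $f\ge0$ is continuous and $\Delta f\le C$ in the barrier sense, with $C\ge0$, then $P_af\le f+Ca$.
\item[ii)] If $G$ is smooth and bounded above on $[0,a_0]\times Q$, with $(\partial_a-\Delta)G\le0$ and $G(0,\cdot)\le0$, then $G\le0$. In particular $P_a1=1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the parabolic maximum principle bounds by $f+Ca$ the Dirichlet heat flow, in a relatively compact smooth domain, of any test function between $0$ and $f$. Now exhaust $Q$ and use monotone convergence. For (ii), let $\kappa>0$. The function $G-\kappa(b+(B+1)a)$ attains its maximum by \eqref{proper}, and cannot do so at $a>0$ since $\Delta b\le B$. Let $\kappa\to0$.
\end{proof}

The next estimate links the heat flows of different fronts.

\begin{lemma}\label{couple}
Given $f\in C_c^\infty(N)$ and $J$, there is $C$ such that, for $s<t$ in $J$, $x\in Q_s$, $y\in Q_t$ and $a\ge0$,
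\[
|P_af(x)-P_af(y)|^2\le C(t-s)\big(1+b_2(x,y)+(B+1)a\big).
\]
\end{lemma}
\begin{proof}
First let $a=0$. Fix a smooth section of $\Sigma\to\Sigma/\R$ and a complete Riemannian metric $h$ on $N$, and let $K$ be the closed $1$-neighborhood of $\supp f$. We may assume that $x$ or $y$ is in $\supp f$. Take a minimizer from $x$ to $y$ and slide it into the section. Let $\gamma:[s',t']\to\Sigma$ be its maximal piece over $K$ containing that endpoint, and let $\ell$ be the $h$-length of its projection. Either $\gamma$ is the whole path or $\ell\ge1$, so $|f(x)-f(y)|\le C\ell$. On the section, $g$ is positive definite on $\ker du$, so $g(\dot\gamma,\dot\gamma)\ge C^{-1}|\dot\gamma|_h^2-C$ by compactness. Hence
\[
b_2(x,y)\ge S(p,\gamma(s'))+\act(\gamma)+S(\gamma(t'),q)-S(p,q)\ge\frac{\ell^2}{C(t-s)}-C .
\]
This proves the case $a=0$, and we keep the resulting constant $C$.

For $\kappa,a_0>0$ consider, on $[0,a_0]\times Q_s\times Q_t$,
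\[
G=P_af(x)-P_af(y)-\kappa\big(1+b_2(x,y)+(B+1)a\big)-\frac{C(t-s)}{4\kappa}.
\]
We have shown that $G\le0$ at $a=0$. By \eqref{proper}, $G$ attains its maximum; suppose it does so at $(a,x,y)$ with $a>0$. There $\partial_aG\ge0$, so
\[
\Delta P_af(x)-\Delta P_af(y)\ge\kappa(B+1).
\]
Join $p,x,y,q$ successively by minimizers, obtaining a path $\gamma$. Let $\varphi$ equal $1$ on $[s,t]$, vanish at $\alpha$ and $\beta$, and be linear on the two remaining intervals. Then $b_2(\gamma_\xi(s),\gamma_\xi(t))\le\act(\gamma_\xi)-S(p,q)$, with equality at $\xi=0$. Thus
\[
\xi\longmapsto P_af(\gamma_\xi(s))-P_af(\gamma_\xi(t))-\kappa\act(\gamma_\xi)
\]
has a local maximum at $0$. Taking its Laplacian and using \eqref{second}, we get $\Delta P_af(x)-\Delta P_af(y)\le\kappa B$, a contradiction. So $G\le0$. Optimize in $\kappa$, and repeat with $-f$.
\end{proof}

We can now carry the Li--Yau theory \cite{LY} over to the fronts, before knowing that they are complete.

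\begin{lemma}\label{LY}
Let $Q\subset N$ be a front.
\begin{itemize}
\item[i)] For $f\in C_c^\infty(Q)$, $|\nabla P_af|$ is bounded on $[0,\infty)\times Q$.
\item[ii)] For continuous $f\ge0$ and $0<a<a'$,
\[
P_af(x)\le(a'/a)^{n/2}\,e^{d(x,z)^2/4(a'-a)}\,P_{a'}f(z).
\]
\item[iii)] If $\chi\in C_c^\infty(Q)$, $0\le\chi\le1$, is supported within distance $1$ of a point $o$, then $P_1\chi(x)\le2n/(d(x,o)-2)^2$ whenever $d(x,o)>2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $Q=Q_s$ and extend $f$ to $C_c^\infty(N)$. Let $\eta:[0,1]\to\Lambda_s$ lie over a smooth curve of constant speed $\ell$ from $x$ to $z$. Let $\Theta$ be the local flow of a field $Y$ with $du(Y)=1$. For $r\in[s,s+\epsilon]$, the paths $\Theta_{r-s}\eta((r-s)/\epsilon)$ and $\Theta_{r-s}\eta(1)$ join $x$ and $z$ to the same point $y_\epsilon$. Their actions are $\ell^2/2\epsilon+O(1)$ and $O(\epsilon)$. Apply Lemma \ref{couple} to $(x,y_\epsilon)$ and $(z,y_\epsilon)$, and let $\epsilon\to0$. This gives $|P_af(x)-P_af(z)|\le\sqrt{C/2}\,\ell$.

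(ii) We use the Li--Yau computation in its linear form (compare \cite{BL}). Let $f\in C_c^\infty(Q)$ be nonnegative and nonzero, and put $w=P_af+\epsilon$ and $Z=|\nabla w|^2/w-\Delta w=-w\Delta\log w$. By (i), $Z$ is bounded. Bochner's formula and $\Ric\ge0$ give $(\partial_a-\Delta)Z\le-2w|\nabla^2\log w|^2\le-2Z^2/nw$, whence
\[
(\partial_a-\Delta)\Big(a^2Z-\frac n2aw\Big)\le-\frac{2}{nw}\Big(aZ-\frac n2w\Big)^2\le0 .
\]
Applying Lemma \ref{mp}(ii) and letting $\epsilon\to0$, we obtain
\begin{equation}\label{liyau}
|\nabla\log P_af|^2-\partial_a\log P_af=-\Delta\log P_af\le\frac n{2a}.
\end{equation}
Integrate this along a constant speed curve from $x$ to $z$ parametrized by $[a,a']$, and take the infimum over such curves. This proves (ii) for $f$, and the general case follows by monotone convergence.

(iii) Take $f\in C_c^\infty(Q)$ supported within distance $1$ of $x$, with $0\le f\le1$ and $f(x)=1$. By \eqref{liyau}, $h_a=-4a\log P_af\ge0$ satisfies $\Delta h_a\le2n$. So $P_1h_a(x)\le h_a(x)+2n\to2n$ as $a\to0$. Put $\ell=d(x,o)-2$. By \eqref{DG}, the subset of $\supp\chi$ where $h_a<\ell^2-\epsilon$ has measure $O(e^{-\epsilon/2a})$. Hence $\liminf_{a\to0}P_1h_a(x)\ge\ell^2P_1\chi(x)$.
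\end{proof}

A bounded sequence in a front could fail to accumulate only if the minimizers reaching it left $p$ with unbounded velocities. We shall rule this out by showing, one time scale after another, that they cannot arrive from far away at the last moment.

\begin{proposition}\label{complete}
If $M$ is future null complete and obeys the null energy condition, then every front of a slab is complete.
\end{proposition}
\begin{proof}
We may assume that the front is $Q_0$ and that $\alpha<0<\beta$. Let $y_k$ be a bounded sequence in $Q_0$; we must find a convergent subsequence. Choose $\chi\in C_c^\infty(N)$ with $0\le\chi\le1$ and $\chi(c(0))=1$, whose support meets each $Q_t$ within distance $1$ of $c(t)$. Put $\psi=P_1\chi$ and $J=[\alpha/2,0]$. By Lemma \ref{LY}(ii), there is $m>0$ with $\psi(y_k)\ge2m$ for all $k$. Let $\gamma_k$ be a minimizer from $p$ to $y_k$. The constants below do not depend on $k$ or $\delta$.

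{\em Step 1. If $0<\delta\le\min\{1,|\alpha|/4\}$ and $\psi(\gamma_k(-\delta))\ge m$, then}
\begin{equation}\label{holder}
|\psi(\gamma_k(-2\delta))-\psi(\gamma_k(-\delta))|\le C\delta^{1/(n+2)} .
\end{equation}
Write $x=\gamma_k(-2\delta)$ and $x'=\gamma_k(-\delta)$. For $z\in Q_{-\delta}$ we have
\[
S(p,z)\ge S(p,y_k)-S(z,y_k)=S(p,x)+S(x,y_k)-S(z,y_k),
\]
and therefore $b_2(x,z)\le D_{x,y_k}(z)+b(z)$. By Lemma \ref{couple},
\begin{equation}\label{tobeaveraged}
|\psi(x)-\psi(z)|^2\le C\delta\big(1+D_{x,y_k}(z)+b(z)\big).
\end{equation}
We have no bound for $b(x')$, so we average in $z$ against the heat kernel at $x'$ at a time $a\in(0,1]$. Since $D_{x,y_k}(x')=0$, Lemma \ref{mp}(i) and \eqref{lap} give $P_aD_{x,y_k}(x')\le2na/\delta$. Since $\psi(x')\ge m$, Lemma \ref{LY}(iii) gives $d(x',c(-\delta))\le C$. Then Lemmas \ref{LY}(ii) and \ref{mp}(i) yield
\[
P_ab(x')\le Ca^{-n/2}P_2b(c(-\delta))\le Ca^{-n/2}\big(b(c(-\delta))+2B\big)\le Ca^{-n/2}.
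\]
As $P_a1=1$, Jensen's inequality turns \eqref{tobeaveraged} into
\[
|\psi(x)-P_a\psi(x')|^2\le C(\delta+a+\delta a^{-n/2}).
\]
Also $|P_a\psi-\psi|\le a\sup|\Delta\chi|$. The choice $a=\delta^{2/(n+2)}$ proves \eqref{holder}.

{\em Step 2. There is $\delta_0\in(0,|\alpha|/4]$ with $\psi(\gamma_k(-\delta_0))\ge m$ for all $k$.}
Choose $\delta_0\le\min\{1,|\alpha|/4\}$ so that the right-hand sides of \eqref{holder} for $\delta=2^{-j}\delta_0$, $j\ge1$, add up to at most $m/2$. Fix $k$. Since $b_2(\gamma_k(-\delta),y_k)=b(y_k)$, Lemma \ref{couple} shows that $\psi(\gamma_k(-\delta))\to\psi(y_k)$ as $\delta\to0$. So $\psi(\gamma_k(-2^{-j}\delta_0))\ge3m/2$ for some $j$, and descending induction on $j$, using Step 1, proves the claim.

{\em Step 3. Conclusion.}
On $Q_{-\delta_0}$, the function $D_{p,y_k}$ vanishes at $\gamma_k(-\delta_0)$, and $\Delta D_{p,y_k}\le C$. By Step 2 and Lemma \ref{mp}(i),
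\[
m\min_{Q_{-\delta_0}\cap\,\supp\chi}D_{p,y_k}\le P_1(\chi D_{p,y_k})(\gamma_k(-\delta_0))\le C .
\]
So $D_{p,y_k}(z_k)\le C$ for points $z_k$ in a fixed compact subset of $\Lambda_{-\delta_0}$. For $p'=c(\alpha/2)$, the continuity of $S$ now gives
\[
S(p',y_k)\le S(p',z_k)+S(z_k,y_k)\le S(p,y_k)+C .
\]
Choose the representatives $y_k\in\Lambda_0$ with $S(p',y_k)=0$. Then $S(p,y_k)\ge-C$, and $y_k=\exp_{p'}\zeta_k$ with $\zeta_k$ null and $du(\zeta_k)=|\alpha|/2$. If $\zeta_k$ were unbounded, $(*)$ would give, for every $\lambda>0$, points $x_k\to\theta_\lambda p'$ on these null segments, along a subsequence. Then
\[
-C\le S(p,y_k)\le S(p,x_k)\longrightarrow S(p,p')-\lambda,
\]
which is false for large $\lambda$. So $\zeta_k$ has a convergent subsequence. Its limit is in the domain of $\exp$ by future null completeness, and the corresponding $y_k$ converge in the closed set $\Lambda_0$.
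\end{proof}

\begin{proof}[Proof of Theorem \ref{fronts}]
By Lemma \ref{slabs} and Proposition \ref{complete}, all fronts are complete. Any lift to a leaf of a geodesic of its front has acceleration proportional to $X$, and can be slid to a geodesic with the same initial data. Hence the leaves are geodesically complete. All other geodesics are geodesic paths up to parametrization, so the last assertion follows from the remarks on sliding in Section \ref{prel}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose that the fronts are flat. Let $c:I\to M$ be a null geodesic path, and let $E_1,\dots,E_n$ be parallel orthonormal fields along $c$, orthogonal to $X$ and $\dot c$. Consider
\[
\Phi(u,v,x)=\theta_v\exp_{c(u)}(x^iE_i(u)).
\]
This map is defined near $x=0$, and on all of $I\times\R\times\R^n$ if the leaves through $c$ are complete. By flatness, Jacobi fields in a leaf are affine modulo $X$. So $\Phi$ is a local isometry for a metric of the form
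\[
\Phi^*g=-2\,du\,dv+|dx+A(u,x)\,du|^2-2U(u,x)\,du^2,
\]
with $A$ taking values in $\R^n$. Put $F_{ij}=\partial_iA_j-\partial_jA_i$. Since $c$ is a null geodesic and the $E_i$ are parallel and orthogonal to it, $A$, $F$, $U$ and $\partial_iU$ vanish at $x=0$. The Gauss lemma gives $x\cdot A=0$, and hence
\begin{equation}\label{radial}
A_j(u,x)=\int_0^1sx^iF_{ij}(u,sx)\,ds .
\end{equation}
Up to sign, the curvature components $R_{ijku}$ are $\frac12\partial_kF_{ij}$. The equation $\Ric=0$ reads
\begin{equation}\label{einstein}
\sum_j\partial_jF_{ij}=0,\qquad
\Delta\big(\tfrac12|A|^2-U\big)=\partial_u\dive A+\tfrac14\sum_{i,j}F_{ij}^2 .
\end{equation}
When $A=0$, we have $g(R(\partial_i,\partial_u)\partial_u,\partial_j)=\partial_i\partial_jU$, and the $\partial_i$ are parallel modulo $X$. In particular, plane waves satisfy
\begin{equation}\label{pw}
R(\xi,\eta)=0\quad\text{and}\quad\nabla_\xi R=0\qquad\text{for all }\xi,\eta\in X^\perp .
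\end{equation}

\begin{proposition}\label{local}
Let $M$ be Ricci-flat, and let $\Sigma$ be a slab as in Lemma \ref{hopf} whose fronts are flat and complete. Then \eqref{pw} holds on $\Sigma$.
\end{proposition}
\begin{proof}
The map $\Phi$ along the geodesic defining $\Sigma$ is onto $\Sigma$. It suffices to show that $A=0$ and that $U$ is quadratic in $x$, over each interval $[\alpha,\beta]\subset(\alpha_0,\beta_0)$. For every curve $x(u)$ with $x(\alpha)=x(\beta)=0$ we have
\begin{equation}\label{lower}
\int_\alpha^\beta U(u,x)\,du\le\frac12\int_\alpha^\beta|\dot x+A(u,x)|^2du-S(p,q).
\end{equation}
By \eqref{radial} and \eqref{einstein}, $\dive A=0$ and $\Delta A=0$. Consequently
\[
\Delta U=|\sigma|^2,\qquad\text{where }\sigma_{ij}=\tfrac12(\partial_iA_j+\partial_jA_i).
\]
Expand $\sigma$ in homogeneous harmonic polynomials, and let $s_k(u)\ge0$ be the mean square over the unit sphere of the part of degree $k$. The mean of $U(u,\cdot)$ over the sphere of radius $r$ is then
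\[
\overline U(u,r)=\sum_{k\ge0}\frac{s_k(u)\,r^{2k+2}}{(2k+2)(2k+n)} .
\]

Let $\varphi$ be smooth, positive on $(\alpha,\beta)$ and zero at the ends. For $r>0$ consider the equation $\dot\eta=-A(u,r\varphi\eta)/r\varphi$ in $\R^n$. Its right-hand side is smooth up to the ends, because $A(u,0)=0$. It is divergence-free and tangent to the spheres about $0$, so its flow preserves the unit sphere and the uniform measure on it. The curves $x=r\varphi\eta$ satisfy $\dot x+A=r\dot\varphi\eta$. Averaging \eqref{lower} over $\eta(\alpha)$ in the unit sphere gives
\[
\int_\alpha^\beta\overline U(u,r\varphi(u))\,du\le\frac{r^2}2\int_\alpha^\beta\dot\varphi^2du-S(p,q).
\]
Letting $r\to\infty$, we see that $s_k=0$ for $k\ge1$, that is, $\sigma$ does not depend on $x$. Then $\partial_i\partial_jA_k=\partial_i\sigma_{jk}+\partial_j\sigma_{ik}-\partial_k\sigma_{ij}=0$. So $F=0$, and $A=0$ by \eqref{radial}.

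Now $U$ is harmonic in $x$. For any $\varphi\in C_c^\infty(\alpha,\beta)$, the function $\xi\mapsto\int U(u,\varphi(u)\xi)\,du$ is harmonic on $\R^n$, and by \eqref{lower} it is bounded above by a quadratic polynomial. Such a function is a polynomial of degree at most two \cite{BB}. Thus $\int\varphi^{|\nu|}\partial_x^\nu U(u,0)\,du=0$ for every multi-index with $|\nu|\ge3$. Taking $\varphi\ge0$ with small support, we get $\partial_x^\nu U(u,0)=0$, and $U$ is quadratic by analyticity.
\end{proof}

The first condition in \eqref{pw} says that the bundle $X^\perp/\R X$ is flat. When it holds, this bundle has a global parallel orthonormal frame $e_1,\dots,e_n$, and the functions
\[
T_{ij}=g(R(e_i,Y)Y,e_j),\qquad du(Y)=1,
\]
do not depend on $Y$. The second condition makes them constant on each leaf.

\begin{proposition}\label{global}
Suppose that \eqref{pw} holds on $M$.
\begin{itemize}
\item[i)] If $M$ is future null complete, all leaves are geodesically complete.
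\item[ii)] If all leaves are geodesically complete, $M$ is isometric to a plane wave over the domain $I$ of any inextendible null geodesic path $c$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $c$ be a null geodesic path through a given point, say $c(0)$, and let $\epsilon>0$ be small. For each vector $\xi$ at $c(-\epsilon)$ with $du(\xi)=1$, let $c_\xi:[-\epsilon,\infty)\to M$ be the geodesic path with this initial velocity. These vectors form an affine space, so by connectedness $c_\xi(t)$ lies in the leaf of $c(t)$. Modulo $X$, the variation fields of this family therefore solve one and the same Jacobi equation $\ddot V+T(t)V=0$, $V(-\epsilon)=0$. In the frame $e_i$, the differential of $\xi\mapsto c_\xi(0)$ modulo $X$ is thus a constant matrix, which is invertible for small $\epsilon$. Straight lines through $\dot c(-\epsilon)$ are mapped to curves through $c(0)$, defined on $\R$, whose velocities have constant and arbitrary components in this frame. Their accelerations are proportional to $X$. Sliding them, we obtain all the geodesics of the leaf through $c(0)$.

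(ii) Construct $\Phi$ along $c$. By \eqref{pw}, $F$ does not depend on $x$, so $A=0$; likewise $\partial_i\partial_jU$ does not depend on $x$. So $\Phi$ is a local isometry from a plane wave $P$ over $I$ to $M$. In $P$ the geodesic equation for $x$ is linear, and a geodesic continues as long as $u$ stays in $I$. In particular, broken geodesics in a leaf can be lifted, and $\Phi$ maps $\{u=t\}$ onto the leaf of $c(t)$.

A local isometry to a connected manifold is a covering if every geodesic segment lifts from every point over its initial point \cite[Theorem 7.28]{ON}. Suppose that some lift fails. Then the segment reaches an endpoint $u=t_0$ of $I$, and just before that it passes through the leaves of $c$. Reparametrize and slide it to a null geodesic path defined near $t_0$, and construct $\Phi':P'\to M$ along this path. For $t\in I$ near $t_0$, $c(t)$ is in the image of $\Phi'$. The lift of $c$ to $P'$ continues past $t_0$, and so does $c$, a contradiction. Hence $\Phi$ is a covering, and it is an isometry since $M$ is simply connected.
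\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis $M$ is future null complete, and its fronts are flat. By Propositions \ref{complete} and \ref{local}, \eqref{pw} holds on every slab. By Lemma \ref{slabs} and continuity, it holds on $M$. Proposition \ref{global} shows that $M$ is a plane wave over an interval, which is unbounded above by future completeness.
\end{proof}

Corollary \ref{cor} follows by applying the theorem with both time orientations, since spacelike completeness implies null completeness.

\section{The globally hyperbolic case}\label{secgh}

We use two facts from potential theory in the plane \cite[Chs.~3 and 5]{Ra}. First, the set where a superharmonic function $\not\equiv+\infty$ is infinite is {\em polar}: it carries no nonzero compactly supported measure of finite logarithmic energy. Second, $1$-Lipschitz maps send compact polar sets to polar sets.

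\begin{proof}[Proof of Theorem \ref{gh}]
By Lemma \ref{slabs} and Propositions \ref{local} and \ref{global}(ii), it is enough to show that the fronts $Q_t\subset N$ of a slab are complete. Since $n=2$, the first equation in \eqref{einstein} shows that locally $F=0$, and then $A=0$ and $\Delta U=0$. So the frame $e_1,e_2$ and the matrix $T_{ij}$ are defined, and they descend to $N$. The matrix is trace-free, and its entries are harmonic on each front.

{\em Step 1. Global coordinates.}
For $f\in C_c^\infty(Q_t)$, both $e_iP_af$ and $P_ae_if$ are bounded solutions of the heat equation, by Lemma \ref{LY}(i). They agree by Lemma \ref{mp}(ii). Hence
\[
e_{i_1}\cdots e_{i_k}P_af=(e_{i_1}P_{a/k})\cdots(e_{i_k}P_{a/k})f,
\]
and by the spectral theorem this has $L^2$ norm at most $(k/a)^{k/2}\|f\|_2$. By the Sobolev inequality on small discs, $P_af$ is real analytic, and its Taylor series at $c(t)$ in flat coordinates converges on all of $\R^2$.

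Given a curve in $Q_t$ starting at $c(t)$, let $z\in\R^2$ be the integral of its velocity in the frame $e_i$. By analytic continuation, the value of $P_af$ at its endpoint is the value of that series at $z$. The functions $P_af$ separate points, so the endpoint depends only on $(t,z)$; call it $\Psi(t,z)$. Let $\Omega$ be the set of pairs $(t,z)$ which occur, and $\Omega_t$ its slices. By smooth dependence in ordinary differential equations, $\Omega$ is open and $\Psi$ is smooth. Each $\Psi(t,\cdot):\Omega_t\to Q_t$ is a surjective local isometry, so it suffices to prove that $\Omega_t=\R^2$. Note that
\begin{equation}\label{blow}
b(\Psi(t,z))\to\infty\quad\text{as $z$ tends to a point of }\partial\Omega_t .
\end{equation}
Indeed, by \eqref{proper}, a bound on $b(\Psi(t,z))$ implies that $\Omega_t$ contains a disc of fixed radius about $z$.

{\em Step 2. $\Omega_t=\R^2$ for almost every $t$.}
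For $\varphi\in C_c^\infty(\alpha,\beta)$ consider the closed set
\[
Z_\varphi=\{\xi\in\R^2:\varphi(t)\xi\notin\Omega_t\text{ for some }t\},
\]
which does not contain $0$. For $\xi\notin Z_\varphi$, let $W(\xi)$ be the action of any path from $p$ to $q$ lying over $t\mapsto\Psi(t,\varphi(t)\xi)$. By \eqref{second},
\begin{equation}\label{hess}
\partial_i\partial_jW(\xi)=\int\big(\dot\varphi^2\delta_{ij}-\varphi^2\,T_{ij}(\Psi(t,\varphi\xi))\big)\,dt .
\end{equation}
Moreover $W(\xi)-S(p,q)\ge b(\Psi(t,\varphi(t)\xi))$ for all $t$, so $W\to\infty$ at $\partial Z_\varphi$ by \eqref{blow}. Thus the harmonic function $W-\frac12|\xi|^2\int\dot\varphi^2$, extended by $+\infty$ on $Z_\varphi$, is superharmonic on $\R^2$. It follows that $Z_\varphi$ is polar, and so is $|Z_\varphi|=\{|\xi|:\xi\in Z_\varphi\}\subset\R\subset\R^2$.

Let $\rho(t)\in(0,\infty]$ be the distance from $0$ to $\R^2\setminus\Omega_t$; it is lower semicontinuous. Fix a compact interval $J\subset(\alpha,\beta)$ and $r>0$, and let $J_r=\{t\in J:\rho(t)\le r\}$. For $\lambda\in[0,1]$ choose $\varphi_\lambda\in C_c^\infty(\alpha,\beta)$ equal to $e^{-\lambda t}$ on $J$. Then $\rho_\lambda(t)=\rho(t)e^{\lambda t}$ maps $J_r$ into a bounded part of $|Z_{\varphi_\lambda}|$. For $s\ne t$ in $J_r$,
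\[
|\rho_\lambda(t)-\rho_\lambda(s)|\ge C^{-1}|\log\rho(t)-\log\rho(s)+\lambda(t-s)|,
\]
and therefore
\[
\int_0^1\log^+\frac1{|\rho_\lambda(t)-\rho_\lambda(s)|}\,d\lambda\le C+\log^+\frac1{|t-s|}.
\]
By Fubini's theorem, for almost every $\lambda$ the image under $\rho_\lambda$ of Lebesgue measure on $J_r$ has finite energy. So $J_r$ has measure zero, as required.

{\em Step 3. $\Omega_t=\R^2$ for every $t$.}
Take $\varphi=1$ on $J$. There are arbitrarily large $r\notin|Z_\varphi|$, and for these $J\times\{|z|=r\}$ is a compact subset of $\Omega$. The functions $T_{ij}\circ\Psi$ are bounded on it. By Step 2 and the maximum principle, the same bound holds on $\{t\}\times\{|z|\le r\}$ for almost every $t\in J$. By continuity it holds on $\Omega\cap(J\times\{|z|\le r\})$.

Suppose that $\rho(t_0)<r$ at an interior point $t_0$ of $J$. Take a new $\varphi$ supported in $J$, with $0\le\varphi\le1$ and $\varphi(t_0)=1$. A point $\xi_0$ of $Z_\varphi$ nearest to $0$ satisfies $|\xi_0|<r$. By \eqref{hess}, $W$ has bounded Hessian on $\{|\xi|<|\xi_0|\}$, and so is bounded there. But $W\to\infty$ at $\xi_0$, a contradiction. Since $J$ is arbitrary and $r$ can be arbitrarily large, $\rho\equiv\infty$.
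\end{proof}

We close with the examples announced in the Introduction.

\begin{remark}\label{examples}
(a) Take \eqref{pp} with $H=\log|x|$ on $\R^2\times(\R^2\setminus\{0\})$ (compare \cite{HR}). This spacetime is causal and Ricci-flat. Along a geodesic path $\frac12|\dot x|^2-\log|x|$ is constant, so $x$ reaches neither $0$ nor $\infty$ in finite time. The spacetime is thus timelike and null complete. Yet its fronts are incomplete and it violates \eqref{pw}. So causality alone does not suffice in Theorems \ref{main} and \ref{fronts}.

(b) For $n\ge4$, the product of $(n-2)$-dimensional Minkowski spacetime with a Ricci-flat K3 surface is a geodesically complete, globally hyperbolic, Ricci-flat Brinkmann spacetime with non-flat fronts. So Corollary \ref{cor} fails in every dimension above five.

(c) For $n\ge4$, take \eqref{pp} with $H=|x|^{2-n}$ on $\R^2\times(\R^n\setminus\{0\})$. It is Ricci-flat with flat fronts, and violates \eqref{pw}. Along a future causal curve, $u$ and $v$ are nondecreasing, $|\dot x|^2\le2\dot u\dot v$, and $\dot v\ge\sqrt2\,|x|^{1-n/2}|\dot x|$. Since $\int_0^1r^{1-n/2}dr=\infty$, a causal curve on which $u+v$ is bounded has endpoints. Hence $u+v$ is a Cauchy time function, and Theorem \ref{gh} does not extend to dimensions six and higher.
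\end{remark}

\end{document}
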